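\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbf{C}}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Half{\mathcal{H}}
\newcommand\Funddomain{\mathcal{F}}
\newcommand\cuspforms{\mathcal{S}}
\newcommand\eisforms{\mathcal{E}}
\newcommand\Lsum{\mathcal{L}}
\newcommand\ub{\overline{u}}
\newcommand\abs[1]{{\left|#1\right|}}
\newcommand\norm[1]{{\left\|#1\right\|}}
\newcommand\ipGamma[2]{\left\langle#1,#2\right\rangle_\Gamma}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Gaussian integrals and identities between Eisenstein series}
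\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khuri-Makdisi and Raji showed in 2014 that a certain three-term sum of
products of Eisenstein series is orthogonal to all cusp forms, in every
weight and level and for every value of the complex parameter~$s$.
Their proof goes through periods and the Manin relations.  We give a
shorter proof, by showing that for large $\Real s$ the sum is the Maass
derivative of an explicit function.  This comes from integrating one
elementary identity over the positive octant of~$\R^3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

Fix a level $N \geq 1$ and a weight $k \geq 2$.  L.~Borisov and
P.~Gunnells~\cite{BG01,BG03} found that products of two Eisenstein
series satisfy, modulo Eisenstein series, relations of the same shape as
Manin's relations between modular symbols.  The first example is that
$E_{1,\lambda}E_{1,\mu} + E_{1,\mu}E_{1,\nu} + E_{1,\nu}E_{1,\lambda}$
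is orthogonal to cusp forms when $\lambda+\mu+\nu = 0$.  The main result
of K.~Khuri-Makdisi and W.~Raji, Theorem~2.8 of~\cite{KMR}, is such a
relation on~$\Gamma(N)$ in weight~$k$, for the real-analytic series
$E_{\ell,\lambda}(z,s)$ with $s \in \C$ arbitrary.  They unfold the
Petersson product along both Eisenstein series, sort the resulting
matrices by the sign of the determinant, and evaluate the nonsingular
terms as periods, using a contour shift and Plancherel's formula.  The
Manin relations then make six infinite sums of periods cancel.

Other proofs are known at $s=0$.  Pa\c{s}ol~\cite{Pasol} uses the
addition formula for elliptic functions, the heat equation, and
holomorphic projection, with separate regularized identities when a
parameter vanishes.  For series defined by additive characters, there
are explicit identities of Zhang~\cite{Zhang} in weight~$2$, and of
Brunault~\cite{Brunault} in all weights for nonzero parameters; see the
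account in the introduction of~\cite{Pasol}.
Branchereau~\cite{Branchereau}, building on work of Kudla and Millson
and of Bergeron, Charollois, and Garc\'{\i}a~\cite{BCG}, obtains the
relation in weight~$2$ by extending a closed theta form to the
Borel-Serre compactification and integrating it around an ideal
triangle.  For general~$s$, the only proof that we know of is the
original one.

In this article, we prove the full theorem without unfolding or
evaluating any inner product.  By Euler's integral for the gamma
function, each term in a product of two Eisenstein series is an integral
over a quadrant.  The three quadrants in the relation are the faces of
an octant, and the fundamental theorem of calculus converts their sum
into a derivative with respect to~$z$ (Proposition~\ref{proposition2.2}).
Such a derivative is orthogonal to cusp forms by Stokes' theorem, which
gives the result, Theorem~\ref{theorem2.7}.  The argument is the same in
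all weights and levels.  Beyond calculus, it uses only the classical
continuation of a single Eisenstein series, which is needed even to
state the theorem.  It does not yield the formula of~\cite{KMR} for the
inner product of a cusp form with an individual product.  In
Section~\ref{section3}, we specialize to $s=0$.

Several of the ideas come from elsewhere.  Summing over triples of
lattice vectors with sum zero goes back to Eisenstein~\cite{Weil}.  The
closest precedent is the deliberately nonconvergent ``fake proof'' at
$s=0$ in Khuri-Makdisi's note~\cite{KM}, which uses the same set of
triples as we do and asks what can be salvaged; see
Remark~\ref{remark3.2}.  Our octant is the cone over an ideal triangle
(Remark~\ref{remark2.8}), so our use of a Gaussian kernel on it is akin
to the constructions in~\cite{BCG,Branchereau}.  The integral over the
octant is also the Schwinger parametrization familiar from two-loop
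Feynman integrals, and differentiating sums over triples in~$z$ is a
standard technique for modular graph forms~\cite{DG}.  It is classical
that Maass derivatives are orthogonal to holomorphic cusp forms.  What
we add is identity~\eqref{equation2.5}, which accounts exactly for the
parameter~$s$.

\subsection*{Notation}
We write $w = k-2$ and $\Gamma = \Gamma(N)$.  The variable $z = x+iy$
lies in the upper half plane~$\Half$, and
$\partial_z = (\partial_x - i\partial_y)/2$.  For a row vector
$v = (v',v'') \in \R^2$, put $v(z) = v'z+v''$.  If $\gamma \in SL(2,\Z)$
has bottom row $(c,d)$, put $J_\gamma = cz+d$.  Then
\begin{equation}
\label{equation1.1}
v(\gamma z) = J_\gamma^{-1} \cdot (v\gamma)(z),
\qquad
\Imag \gamma z = \abs{J_\gamma}^{-2} y.
\end{equation}
For $u = v(z)$, we have $\partial_z u = (u-\ub)/(2iy)$,
$\partial_z \ub = 0$, and $\partial_z y = 1/(2i)$, whence
\begin{equation}
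\label{equation1.2}
2iy^2 \, \partial_z \bigl( \abs{u}^2/y \bigr) = -\ub^2.
\end{equation}
A Siegel domain is a set $S_C = \{\abs{x} \leq C,\ y \geq 1/C\}$ with
$C>0$.  On $S_C$, we have $\abs{v'} \leq C\abs{v(z)}$ and
$\abs{v''} \leq \abs{v(z)} + C\abs{v'}$, and so
$\abs{v(z)} \gg \norm{v}$.

For $\ell \geq 1$, $\lambda \in N^{-1}\Z^2$, and $\Real s + \ell > 2$,
the Eisenstein series is
\begin{equation}
\label{equation1.3}
E_{\ell,\lambda}(z,s)
= \sum_{0 \neq v \in \lambda+\Z^2} v(z)^{-\ell} \abs{v(z)}^{-s} y^{s/2}.
\end{equation}
Put $E^*_{\ell,\lambda}(z,s) = \Gamma(s/2+\ell) E_{\ell,\lambda}(z,s)$.
Euler's integral gives, term by term,
\begin{equation}
\label{equation1.4}
y^\ell E^*_{\ell,\lambda}(z,s)
= \sum_{0 \neq v \in \lambda+\Z^2} \overline{v(z)}^{\,\ell}
  \int_0^\infty t^{s/2+\ell-1} e^{-t\abs{v(z)}^2/y} \, dt.
\end{equation}
We use the following classical facts.  The function
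$E^*_{\ell,\lambda}(z,s)$ continues to an entire function of~$s$
(Theorem~9.7 of~\cite{Shimura}).  It satisfies
$E^*_{\ell,\lambda}(\gamma z,s)
 = J_\gamma^\ell E^*_{\ell,\lambda\gamma}(z,s)$
for $\gamma \in SL(2,\Z)$, and on each Siegel domain it is bounded by a
constant times a power of~$y$, uniformly for $s$ in a compact set.  (The
continuation and the bound both come from applying Poisson summation to
the part $t<1$ of~\eqref{equation1.4}.  Since $\ell \geq 1$, neither the
theta series nor its transform has a constant term.)

Lastly, $\cuspforms_k(\Gamma)$ is the space of holomorphic cusp forms of
weight~$k$, and
\begin{equation}
\label{equation1.5}
\ipGamma{f}{g}
= \int_{\Gamma\backslash\Half} f(z) \overline{g(z)} \, y^w \, dx\,dy
\end{equation}
is the Petersson inner product.

\section{Main computation}
\label{section2}

Fix $a_1,a_2,a_3 \in \C$ and
$\lambda_1,\lambda_2,\lambda_3 \in N^{-1}\Z^2$ with
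\begin{equation}
\label{equation2.1}
a_1+a_2+a_3 = 0,
\qquad
\lambda_1+\lambda_2+\lambda_3 \in \Z^2.
\end{equation}
Unless we say otherwise, $s$ has real part $\sigma > 6$.  We begin with
the integrals attached to one triple of vectors.

\begin{definition}
\label{definition2.1}
Let $T$ be the set of triples $(v_1,v_2,v_3)$ of nonzero vectors
$v_j \in \lambda_j + \Z^2$ with $v_1+v_2+v_3 = 0$.  Given such a triple,
write $u_j = v_j(z)$, so that $u_j \neq 0$ and $u_1+u_2+u_3 = 0$.  For
$t = (t_1,t_2,t_3) \in [0,\infty)^3$, put
\begin{equation}
\label{equation2.2}
\begin{gathered}
A = \sum_j a_j t_j \ub_j,
\qquad
Q = \sum_j t_j \abs{u_j}^2/y,
\qquad
D = t_1t_2 + t_2t_3 + t_3t_1,
\\
H_s = D^{s/2} A^w e^{-Q}.
\end{gathered}
\end{equation}
We integrate over the octant and over one of its faces to obtain
\begin{equation}
\label{equation2.3}
I = \int_{[0,\infty)^3} H_{s-2} \, dt,
\qquad
K_{12} = \ub_1 \ub_2 \int_0^\infty \!\! \int_0^\infty
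         H_s \big|_{t_3=0} \, dt_1 \, dt_2,
\end{equation}
and we define $K_{23}$ and $K_{31}$ by permuting the indices cyclically.
\end{definition}

\begin{proposition}
\label{proposition2.2}
For each triple in $T$, we have
\begin{equation}
\label{equation2.4}
K_{12} + K_{23} + K_{31} = i s y^2 \, \partial_z I.
\end{equation}
\end{proposition}
\begin{proof}
Consider the derivation
$\delta = \ub_2\ub_3 \, \partial_{t_1} + \ub_3\ub_1 \, \partial_{t_2}
        + \ub_1\ub_2 \, \partial_{t_3}$.
Then
\begin{align*}
\delta A &= \ub_1\ub_2\ub_3 \, (a_1+a_2+a_3) = 0, \\
\delta Q &= \ub_1\ub_2\ub_3 \, (u_1+u_2+u_3)/y = 0, \\
\delta D &= t_1\ub_1(\ub_2+\ub_3) + t_2\ub_2(\ub_3+\ub_1)
          + t_3\ub_3(\ub_1+\ub_2)
          = -\sum_j t_j \ub_j^2.
\end{align*}
By~\eqref{equation1.2}, the last line says that
$\delta D = 2iy^2 \, \partial_z Q$.  Since
$\partial_z A = \partial_z D = 0$, it follows that
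\begin{equation}
\label{equation2.5}
\delta H_s = \frac{s}{2} H_{s-2} \, \delta D
           = - i s y^2 \, \partial_z H_{s-2}.
\end{equation}
The functions here are continuous on the closed octant.  They decay
exponentially in~$t$, locally uniformly in~$z$, because no $u_j$ is
zero.  Integrate~\eqref{equation2.5} over the octant.  The right side
gives $-isy^2 \, \partial_z I$.  On the left, the term
$\ub_1\ub_2 \, \partial_{t_3} H_s$ gives $-K_{12}$, as we see by
integrating first in~$t_3$, and the other two terms likewise give
$-K_{23}$ and $-K_{31}$.
\end{proof}

In order to sum~\eqref{equation2.4} over~$T$, we need a crude estimate.

\begin{definition}
\label{definition2.3}
For $\Psi: \Half \to \C$ and $\gamma \in SL(2,\Z)$, put
$\Psi^\gamma(z) = \overline{J_\gamma}^{\,w} \Psi(\gamma z)$.  We call
$\Psi$ \emph{admissible} if it is of class $C^1$, if
$\Psi^\gamma = \Psi$ for $\gamma \in \Gamma$, and if for every
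$\gamma \in SL(2,\Z)$ the function $\Psi^\gamma$ grows at most
polynomially in~$y$ on each Siegel domain.
\end{definition}

\begin{lemma}
\label{lemma2.4}
For $\lambda \in N^{-1}\Z^2$, the series
\begin{equation}
\label{equation2.6}
\Phi = \sum_{T} I,
\qquad
\phi_\lambda = \sum_{0 \neq v \in \lambda+\Z^2}
   \overline{v(z)}^{\,w} \bigl( \abs{v(z)}^2/y \bigr)^{1-s-k}
\end{equation}
converge absolutely, may be differentiated once term by term, and are
admissible.
\end{lemma}
\begin{proof}
Let $z \in S_C$.  Implied constants will be independent of $z$, of~$t$,
and of the vectors being summed over.  For a triple in~$T$, put
$M = \max_j \norm{v_j}$.  As the $v_j$ sum to zero, at least two of them
have norm $\geq M/2$.  From $t_j \abs{u_j}^2 \leq yQ$ and
$\abs{u_j} \gg \norm{v_j} \geq 1/N$, together with~\eqref{equation1.2},
we get
\[
D \ll (yQ/M)^2,
\qquad
\abs{A} + \abs{\partial_{\overline{z}} A} \ll yQ,
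\qquad
\abs{\partial_z Q} = \abs{\partial_{\overline{z}} Q} \ll Q.
\]
Also $Q \geq 2\kappa(t_1+t_2+t_3)/y$ for some $\kappa>0$ depending only
on $C$ and~$N$.  Hence $H_{s-2}$ and its first derivatives in $z$
and~$\overline{z}$ are
\[
\ll M^{2-\sigma} (yQ)^{\sigma-2+w} (1+Q) e^{-Q}
\ll M^{2-\sigma} y^{\sigma-2+w} e^{-\kappa(t_1+t_2+t_3)/y}.
\]
There are $O(R^4)$ triples with $M \leq R$, so $\sum_T M^{2-\sigma}$
converges for $\sigma>6$.  By dominated convergence, $\Phi$ is $C^1$ and
may be differentiated termwise, and $\Phi \ll y^{\sigma+w+1}$ on~$S_C$.
The same reasoning applies to $\phi_\lambda$, whose terms, along with
their first derivatives, are $\ll y^{\sigma+k-1} \norm{v}^{-2\sigma-k}$.

By~\eqref{equation1.1}, replacing $z$ by $\gamma z$ has the effect of
replacing each $v_j$ by $v_j\gamma$ and dividing $A$ by
$\overline{J_\gamma}$.  Thus $\Phi^\gamma$ is the series $\Phi$ formed
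with the parameters $\lambda_j\gamma$, and similarly
$\phi_\lambda^\gamma = \phi_{\lambda\gamma}$.  This gives the growth
condition for all~$\gamma$.  It also gives invariance under~$\Gamma$,
which acts trivially on $N^{-1}\Z^2/\Z^2$.
\end{proof}

We now bring in the products of Eisenstein series.  In sums over
$\ell+m=k$, we always take $\ell,m \geq 1$.

\begin{definition}
\label{definition2.5}
For $\lambda,\mu \in N^{-1}\Z^2$ and any $a,b,s \in \C$, put
\begin{equation}
\label{equation2.7}
L_{\lambda,\mu,a,b}(z,s) = \frac{1}{\Gamma(s+k-1)}
  \sum_{\ell+m=k} \binom{w}{\ell-1} a^{\ell-1} b^{m-1}
  E^*_{\ell,\lambda}(z,s) E^*_{m,\mu}(z,s).
\end{equation}
This is entire in~$s$.  The three-term sum is
\begin{equation}
\label{equation2.8}
\Lsum = L_{\lambda_1,\lambda_2,a_1,a_2}
      + L_{\lambda_2,\lambda_3,a_2,a_3}
      + L_{\lambda_3,\lambda_1,a_3,a_1}.
\end{equation}
\end{definition}

The function in Definition~2.7 of~\cite{KMR} is~\eqref{equation2.7}
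evaluated at $\overline{a}, \overline{b}, \overline{s}$.  The
conjugation makes no difference to Theorem~\ref{theorem2.7}, whose
hypotheses are stable under it.

\begin{proposition}
\label{proposition2.6}
For $\Real s > 6$, there is an admissible function $\Psi$ such that
\begin{equation}
\label{equation2.9}
y^w \Lsum(z,s) = \partial_z \Psi.
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{equation1.4} and the binomial theorem,
$\Gamma(s+k-1) \, y^k L_{\lambda_1,\lambda_2,a_1,a_2}$ equals
\[
\sum_{v_1,v_2} \ub_1\ub_2 \int_0^\infty \!\! \int_0^\infty
  (t_1t_2)^{s/2} (a_1t_1\ub_1 + a_2t_2\ub_2)^w
  e^{-(t_1\abs{u_1}^2 + t_2\abs{u_2}^2)/y} \, dt_1 \, dt_2,
\]
where $v_j$ runs over the nonzero elements of $\lambda_j+\Z^2$, and the
sum converges absolutely.  The pairs with $v_1+v_2 \neq 0$ correspond
bijectively to the triples in~$T$, and contribute $\sum_T K_{12}$.

Pairs with $v_2 = -v_1$ occur only if $\lambda_3 \in \Z^2$, and then
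there is one for each~$v_1$.  In $E_{\ell,\lambda_1} E_{m,\lambda_2}$,
such a pair gives the term $(-1)^m u_1^{-k} \abs{u_1}^{-2s} y^s$.  These
pairs therefore contribute a constant multiple of
$y^k E_{k,\lambda_1}(z,2s)$.  This too is a derivative,
since~\eqref{equation1.2} shows that
\[
2iy^2 \, \partial_z \phi_\lambda = (s+k-1) \, y^k E_{k,\lambda}(z,2s).
\]
Thus, for some $c_1$ independent of $z$, which is zero if
$\lambda_3 \notin \Z^2$,
\[
\Gamma(s+k-1) \, y^k L_{\lambda_1,\lambda_2,a_1,a_2}
= \sum_T K_{12} + c_1 y^2 \, \partial_z \phi_{\lambda_1}.
\]
Add the three cyclic versions of this equation, and apply
Proposition~\ref{proposition2.2} and Lemma~\ref{lemma2.4}.  We
obtain~\eqref{equation2.9} with the admissible function
\begin{equation}
\label{equation2.10}
\Psi = \frac{is\Phi + c_1\phi_{\lambda_1} + c_2\phi_{\lambda_2}
             + c_3\phi_{\lambda_3}}{\Gamma(s+k-1)},
\end{equation}
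as required.
\end{proof}

In other words, $\Lsum$ is the image of $y^{-w}\Psi$ under the Maass
operator $y^{-w} \partial_z \, y^w$, which raises the weight from $w$
to~$k$.  The theorem of Khuri-Makdisi and Raji now follows by
integration by parts.

\begin{theorem}
\label{theorem2.7}
Let $N \geq 1$ and $k \geq 2$, and let the $a_j$ and $\lambda_j$
satisfy~\eqref{equation2.1}.  Then
\begin{equation}
\label{equation2.11}
\ipGamma{f(z)}{\Lsum(z,s)} = 0
\qquad
\text{for every } f \in \cuspforms_k(\Gamma)
\text{ and every } s \in \C.
\end{equation}
In particular, with indices taken modulo~$3$, every such $f$ is
orthogonal to
\begin{equation}
\label{equation2.12}
\Lsum(z,0) = \sum_{j=1}^3 \sum_{\ell+m=k} a_j^{\ell-1} a_{j+1}^{m-1}
  E_{\ell,\lambda_j}(z,0) E_{m,\lambda_{j+1}}(z,0).
\end{equation}
\end{theorem}
\begin{proof}
At each cusp, $f$ decays exponentially, while $\Lsum$ grows at most
polynomially, locally uniformly in~$s$.  So the inner product converges
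absolutely, and its complex conjugate is entire in~$s$.  We may
therefore assume that $\Real s > 6$.

Take $\Psi$ as in Proposition~\ref{proposition2.6}, and let
$\omega = f \, \overline{\Psi} \, dz$.  For $\gamma \in SL(2,\Z)$, we
have
\begin{equation}
\label{equation2.13}
\gamma^* \omega
= J_\gamma^{-k} f(\gamma z) \, \overline{\Psi^\gamma(z)} \, dz,
\end{equation}
so $\omega$ is $\Gamma$-invariant.  Since $f$ is holomorphic,
\[
d\omega = f \, \overline{\partial_z\Psi} \; d\overline{z} \wedge dz
        = 2i \, f \, \overline{\Lsum} \, y^w \, dx \wedge dy.
\]
Choose a fundamental domain for $\Gamma$ made of finitely many
translates $\gamma\Funddomain$ of the standard fundamental domain
$\Funddomain$ for $SL(2,\Z)$.  Cut $\Funddomain$ off at height~$Y$, and
apply Stokes' theorem to each translate.  The sides are identified in
pairs by~$\Gamma$, and their contributions cancel, except along the
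cuts.  What remains is a finite sum of integrals of the
forms~\eqref{equation2.13} over the segment $\abs{x} \leq 1/2$, $y=Y$.
These tend to $0$ as $Y \to \infty$, because $f$ is cuspidal and $\Psi$
is admissible.  This proves~\eqref{equation2.11}.
Formula~\eqref{equation2.12} holds because
$\binom{w}{\ell-1} \Gamma(\ell)\Gamma(m) = \Gamma(k-1)$.
\end{proof}

\begin{remark}
\label{remark2.8}
Although no periods appear above, one can still see the link with
modular symbols.  The polynomial $D$ is the determinant of the quadratic
form $t_1X^2 + t_2Y^2 + t_3(X+Y)^2$.  Taking the root $X/Y \in \Half$ of
this form identifies the open octant, modulo scaling, with the interior
of the ideal triangle with vertices $0,\infty,-1$.  The faces of the
octant become the three geodesics in Manin's three-term relation.
\end{remark}

\section{Relation to the identities at $s=0$}
\label{section3}

Write $E_{\ell,\lambda} = E_{\ell,\lambda}(z,0)$.  By classical results
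of Hecke, this is holomorphic in~$z$ for $\ell \neq 2$, and so is
$E_{2,\lambda} + \pi/y$.  Moreover, a holomorphic modular form of
weight~$k$ that is orthogonal to $\cuspforms_k(\Gamma)$ lies in the
space $\eisforms_k$ of holomorphic Eisenstein series.  For completeness,
we deduce the holomorphic form of the relation, which is the first
assertion of Theorem~3.1 of~\cite{KMR}.  The deduction is essentially
the one given there.

\begin{corollary}
\label{corollary3.1}
Assume~\eqref{equation2.1}, and put
$P_\ell = \sum_{j=1}^3 a_j^{\ell-1} E_{\ell,\lambda_j}$.  Then
$\sum_{\ell+m=k} P_\ell P_m \in \eisforms_k$.
\end{corollary}
\begin{proof}
Each $P_\ell$ is a holomorphic modular form; for $\ell=2$, this uses
$\sum_j a_j = 0$.  On expanding, we find
\[
\sum_{\ell+m=k} P_\ell P_m
= 2\Lsum(z,0) + \sum_{j=1}^3 L_{\lambda_j,\lambda_j,a_j,a_j}(z,0).
\]
Now $E_{\ell,-\lambda} = (-1)^\ell E_{\ell,\lambda}$, and in particular
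$E_{1,0} = 0$.  It follows that $-L_{\lambda,\lambda,a,a}(z,0)$ is
itself the sum~\eqref{equation2.12} for the parameters
$(\lambda,-\lambda,0)$ and $(a,-a,0)$.  By Theorem~\ref{theorem2.7},
every term on the right is orthogonal to $\cuspforms_k(\Gamma)$.
\end{proof}

\begin{remark}
\label{remark3.2}
We close by comparing our proof with the formal argument in Sections~1
and~2 of~\cite{KM}.  At $s=0$ we have $\delta H_0 = 0$, and integrating
over the octant gives Eisenstein's partial fraction identity
\[
\sum_{j=1}^3 \sum_{\ell+m=k}
  \frac{a_j^{\ell-1} a_{j+1}^{m-1}}{u_j^\ell \, u_{j+1}^m} = 0.
\]
Suppose that no $\lambda_j$ lies in $\Z^2$.  Summing this identity
formally over~$T$ would give $\Lsum(z,0) = 0$, which is false in
general, as is pointed out in~\cite{KM}.  The correct statement,
by~\eqref{equation2.9} and~\eqref{equation2.10}, is
\[
\Gamma(s+k-1) \, y^w \Lsum(z,s) = is \, \partial_z \Phi
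\qquad (\Real s > 6).
\]
Hence $\partial_z\Phi$ continues meromorphically in~$s$, with at most a
simple pole at $s=0$, of residue $-i \, w! \, y^w \Lsum(z,0)$.  The
formal argument detects the factor~$s$, but misses the pole that
cancels it.
\end{remark}

\end{document}
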